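\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs, xcolor}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tgrp}{t_{\mathrm{grp}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fix}{fix}

\title{Coalescence and mixing for finite Markov chains}
\author{Claude}
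\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The semigroup method bounds the mixing time $\tmix$ of a Markov chain on $n$ states by the time $\tau$ at which a random
product of maps becomes constant. We determine all transformation semigroups for which this method is sharp. If no subgroup
of $S$ acts transitively on an image with more than one point, then $\tmix/4 \leqslant \E\tau \leqslant C\, \tmix \log n$ for
every random walk driven by $S$, where $C$ is an absolute constant. For every other semigroup the ratio $\E\tau/\tmix$ is
unbounded. The logarithm cannot be removed. In particular, coupling from the past is optimal up to a logarithm for all
aperiodic semigroups and for all cascades of monotone systems. Propp and Wilson had proved such a statement for monotone
chains. For an arbitrary finite Markov chain with an arbitrary random letter representation, we determine $\E\tau$ up to a
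factor $O(\log n)$ from the mixing time and the $\mathscr{R}$-classes that contain transitive subgroups. The proof combines
a count of fixed points with an entropy estimate on the scales of a contracting metric.
\end{abstract}

\maketitle

\section{Introduction}

In the Tsetlin library~\cite{Tsetlin}, a randomly requested book is moved to the front of a shelf. Once all books but one have
been requested, the order on the shelf no longer depends on the order at the start. The waiting time for this event therefore
bounds the mixing time. The same reasoning applies to any Markov chain on a set $\Omega$ of $n$ states that is driven by
random maps $\Omega \to \Omega$. If $\tau$ is the first time at which the product of the maps is constant, then
$\tmix \leqslant 4\,\E\tau$. In terms of the semigroup $S$ generated by the maps, $\tau$ is the time needed to reach the minimal
ideal in the right Cayley graph. In terms of sampling, $\tau$ is the number of steps that coupling from the
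past~\cite{PW} has to look back in order to produce an exact sample.

This bound underlies the analysis of walks on hyperplane arrangements~\cite{BHR,BD}, left regular bands~\cite{Brown} and
$\mathscr{R}$-trivial monoids~\cite{ASST}. Diaconis~\cite[Section 4.1]{Diaconis} asked how far such semigroup techniques reach.
Rhodes and Schilling~\cite{RS19,RS22} extended them to arbitrary finite semigroups: when the minimal ideal is left zero, they
compute both the stationary distribution and the law of $\tau$ from expansions of the right Cayley graph. What one obtains for
the mixing time in this way is an upper bound. It can be arbitrarily far from the truth, already for two states.

The classical converse is due to Propp and Wilson~\cite{PW}. If the maps preserve a partial order with a least and a greatest
element, then $\E\tau = O(\tmix \log \ell)$, where $\ell \leqslant n$ is the size of a longest chain. Most semigroups of interest
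in the semigroup theory of Markov chains come with no such order. For hyperplane walks with a symmetry,
Nestoridi~\cite{Nestoridi} related $\tau$ to the separation distance. Burdzy and Kendall~\cite{BK} studied when the tail of a
coupling time decays at the rate of the second eigenvalue. For reversible chains they linked this to monotonicity and to whether
the two copies can trade places. For the qualitative question of whether $\tau$ is finite, see~\cite{GH}.

In this paper we find the exact range of the method. Every subgroup of $S$ permutes the common image of its elements. Call
the subgroup transitive if this image has at least two points and is a single orbit. We prove that if $S$ has no transitive
subgroup, then
\begin{equation}
\label{equation.intro}
	\tfrac14\, \tmix \;\leqslant\; \E\tau \;\leqslant\; 1350\, \tmix \log_2 n
\end{equation}
for every choice of probabilities. If $S$ has a transitive subgroup, then no bound on $\E\tau/\tmix$ holds uniformly over the
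probability distributions on $S$ (Theorem~\ref{theorem.dichotomy}). Neither reversibility nor a lower bound on the probabilities
is needed in~\eqref{equation.intro}, and the factor $\log n$ is optimal. Aperiodic semigroups have no nontrivial subgroups at all,
so for them the expectation computed in~\cite{RS22} always gives the mixing time up to a logarithm. Monotone systems are covered
as well, although for them the factor $\log \ell$ of~\cite{PW} is finer.

Inequality~\eqref{equation.intro} is a special case of a result on all finite Markov chains. There is a time $\tgrp$, read off
from the $\mathscr{R}$-classes that contain transitive subgroups, such that $\E\tau$ equals $\max(\tmix,\tgrp)$ up to a factor
$O(\log n)$ (Theorem~\ref{theorem.main}). The proof has two steps. First, an average of fixed point counts over a maximal
subgroup identifies the exponential rate of the tail of $\tau$. A rate alone says little, because the tail might begin to decay
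only after a time of order $n$ or more. The second step excludes this. The rate provides a metric on $\Omega$ that contracts on
average. This metric may have very many scales, but the stationary distribution gives them a total weight of at most three
times its entropy, and a chain that mixes skips over scales of small weight.

\medskip

Section~\ref{section.theory} contains the general theory. We set up Markov chains (Section~\ref{section.markov}), right Cayley
graphs (Section~\ref{section.cayley}) and transitive subgroups (Section~\ref{section.subgroups}), and compute the rate of
coalescence (Section~\ref{section.rate}). The contracting metric (Section~\ref{section.metric}) leads to the bounds on $\tau$
(Section~\ref{section.bounds}) and to the dichotomy (Section~\ref{section.dichotomy}). In Section~\ref{section.spectral} we
replace the mixing time by the relaxation time. Section~\ref{section.examples} treats aperiodic semigroups
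(Section~\ref{section.aperiodic}), cascades of monotone systems (Section~\ref{section.cascades}), the hard-core model
(Section~\ref{section.hardcore}) and reset words (Section~\ref{section.reset}). We end with a shift register for which all our
upper bounds are attained (Section~\ref{section.shift}).

\section{Coalescence of random walks on semigroups}
\label{section.theory}

Throughout, $\Omega$ is a set with $n \geqslant 2$ elements and $S$ is a semigroup of maps $\Omega \to \Omega$, acting on the
left. An abstract semigroup acting on $\Omega$ is always replaced by its faithful quotient. We fix a set $A$ of generators of $S$
and probabilities $x_a>0$ with $\sum_{a \in A} x_a = 1$. Logarithms are to base $2$. We make no attempt to optimize constants.

\subsection{Markov chains}
\label{section.markov}

Each $s\in S$ acts linearly on $\mathbb{R}^\Omega$ by $s\delta_\omega = \delta_{s\omega}$. The \defn{transition matrix} of the
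chain is the column-stochastic matrix $\T = \sum_{a\in A} x_a a$. Every finite Markov chain arises in this
way~\cite[Proposition 1.5]{LP}. The subspace $V \subseteq \mathbb{R}^\Omega$ of vectors with coordinate sum zero is invariant
under $S$. Let $\lambda$ be the spectral radius of $\T$ on $V$, that is, the modulus of the second eigenvalue.

Fix a stationary distribution $\Psi$ and put
\[
	D(t) = \max_{\omega \in \Omega} \| \T^t \delta_\omega - \Psi \|_{TV}, \qquad
	\tmix = \min \{ t \geqslant 1 \mid D(t) \leqslant 1/4 \}.
\]
The \defn{mixing time} $\tmix$ may be infinite. If it is finite, then $\Psi$ is unique and
$D(j\tmix) \leqslant 2^{-j}$ for all $j \geqslant 1$, see~\cite[Section 4.5]{LP}. The \defn{entropy} of $\Psi$ is
$H = \sum_\omega \Psi_\omega \log (1/\Psi_\omega) \leqslant \log n$.

\begin{definition}[Coalescence time]
Let $a_1,a_2,\ldots$ be independent random letters with distribution $(x_a)$, and let $F_t = a_1 a_2 \cdots a_t$, with $F_0$ the
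identity. The \defn{coalescence time} is
\[
	\tau = \min \{ t \mid F_t \text{ is a constant map} \}.
\]
\end{definition}

If $S$ contains constant maps, then these form its minimal ideal $K(S)$, which is left zero. A product is constant as soon as one
of its factors is. Hence $\Pr(\tau>t)$ is submultiplicative in $t$, and the \defn{coalescence rate}
\begin{equation}
\label{equation.rho}
	\rho = \lim_{t\to\infty} \Pr(\tau>t)^{1/t} = \inf_{t \geqslant 1} \Pr(\tau>t)^{1/t}
\end{equation}
exists. The next lemma collects standard facts.

\begin{lemma}
\label{lemma.basic}
We have $D(t) \leqslant \Pr(\tau>t)$ and $\lambda \leqslant \rho$. If $\tmix<\infty$, then $\lambda^{\tmix} \leqslant 1/2$.
\end{lemma}

\begin{proof}
No map increases the $\ell^1$-norm, and constant maps annihilate $V$. Since $\T^t = \E F_t$, it follows that
$\|\T^t v\|_1 \leqslant \Pr(\tau>t) \|v\|_1$ for $v \in V$. This gives the first two claims. Every $v\in V$ is a nonnegative
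combination of vectors $\delta_\omega - \delta_{\omega'}$ with coefficient sum $\|v\|_1/2$. So the $\ell^1$-operator norm of
$\T^t$ on $V$ is at most $2D(t)$, which gives the last claim.
\end{proof}

\subsection{Right Cayley graphs}
\label{section.cayley}

The sequence $(F_t)$ is the random walk on the \defn{right Cayley graph}. The vertices of this graph are the elements of $S$
together with an adjoined identity, which is the root, and its edges are $s \stackrel{a}{\longrightarrow} sa$. Its strongly
connected components other than the root are the \defn{$\mathscr{R}$-classes} of $S$. The elements of an $\mathscr{R}$-class
have the same image, so they are either all constant or all nonconstant.

\begin{definition}[Rate of an $\mathscr{R}$-class]
For an $\mathscr{R}$-class $R$, let $M_R$ be the $R \times R$ matrix with $(r,r')$-entry $\sum_{a \colon ra = r'} x_a$. The
\defn{rate} $\rho(R)$ is the spectral radius of $M_R$.
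\end{definition}

A path that leaves $R$ never returns. Hence the $(r,r')$-entry of $M_R^t$ is $\Pr(rF_t = r')$.

\begin{lemma}
\label{lemma.classes}
The rate $\rho$ is the maximum of $\rho(R)$ over the $\mathscr{R}$-classes of nonconstant maps, where an empty maximum is zero.
\end{lemma}

\begin{proof}
The number $\Pr(\tau>t)$ is the weight of the paths of length $t$ from the root that avoid the constant maps. Every nonconstant
element of $S$ is reached by some path of this kind. So $\rho$ is the spectral radius of the weighted adjacency matrix on the root
and the nonconstant elements. This matrix is block triangular, and its diagonal blocks are the $M_R$ and a zero for the root.
\end{proof}

\subsection{Transitive subgroups}
\label{section.subgroups}

A \defn{subgroup} of $S$ is a subsemigroup $G$ that is a group. Its identity is an idempotent $e$ of $S$. Every element of $G$ has
image $e\Omega$ and permutes this set. The elements of $eSe$ that permute $e\Omega$ form the \defn{maximal subgroup} $G_e$, which
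contains $G$ and lies in the $\mathscr{R}$-class $R_e$ of $e$.

\begin{definition}[Transitive subgroup]
A subgroup of $S$ with identity $e$ is \defn{transitive} if $|e\Omega| \geqslant 2$ and it has a single orbit on $e\Omega$. Set
\begin{align*}
	\gamma &= \max \{ \rho(R) \mid R \text{ is an $\mathscr{R}$-class containing a transitive subgroup} \},\\
	\tgrp &= \min \{ t \geqslant 1 \mid \gamma^t \leqslant 1/2 \}.
\end{align*}
If $S$ has no transitive subgroup, then $\gamma=0$ and $\tgrp=1$.
\end{definition}

\begin{example}
\label{example.two}
Let $\Omega = \{1,2\}$. Give probability $\varepsilon/2$ to each of the two constant maps and $(1-\varepsilon)/2$ to each of the
two permutations. The chain is exactly uniform after one step, so $\tmix=1$ and $\lambda=0$. On the other hand
$\E\tau = 1/\varepsilon$. The permutations form a transitive subgroup, and $\rho=\gamma=1-\varepsilon$.
\end{example}

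We write $s^\infty$ for the unique idempotent among the positive powers of $s \in S$.

\begin{definition}[Minimal idempotent]
A nonconstant idempotent $e\in S$ is \defn{minimal} if all other idempotents of $eSe$ are constant.
\end{definition}

\begin{lemma}
\label{lemma.minimal}
If $s^\infty$ is nonconstant, then $esue = e$ for some minimal idempotent $e$ and some $u \in S$.
\end{lemma}

\begin{proof}
Among the nonconstant idempotents of $s^\infty S s^\infty$, choose $e$ with $|e\Omega|$ as small as possible. If $f \in eSe$ is a
nonconstant idempotent, then $f\Omega = e\Omega$ by this choice. So $f$ fixes $e\Omega$ pointwise and $f = fe = e$. Thus $e$ is
minimal. Now let $u$ be a positive power of $s$ with $su = s^\infty$.
\end{proof}

\subsection{The rate of coalescence}
\label{section.rate}

Let $\fix(s)$ be the number of fixed points of $s$ on $\Omega$. The trace of $s$ on $V$ is $\fix(s)-1$. Fixed point counts were
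used in~\cite{Steinberg,ASST} to find the multiplicities of the eigenvalues of triangularizable walks. Here we average them over a
maximal subgroup, which turns out to produce an indicator function.

\begin{lemma}
\label{lemma.character}
Let $e$ be a minimal idempotent and let $\kappa_e$ be the number of orbits of $G_e$ on $e\Omega$. Then for all $s \in S$
\[
	\chi_e(s) := \frac{1}{|G_e|} \sum_{g \in G_e} \tr_V(gs) =
	\begin{cases} \kappa_e - 1 & \text{if } ese \in G_e,\\ 0 & \text{otherwise.} \end{cases}
\]
\end{lemma}

\begin{proof}
The fixed points of $gs$ and of $gese$ lie in $e\Omega$, where these two maps agree. Hence $\tr_V(gs) = \fix(gese)-1$.

If $ese \in G_e$, then $gese$ runs through $G_e$ as $g$ does. The average number of fixed points of a permutation group is its
number of orbits, so $\chi_e(s) = \kappa_e-1$.

If $ese \notin G_e$, then $gese$ does not permute $e\Omega$. So $(gese)^\infty$ is an idempotent of $eSe$ other than $e$, and is
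therefore constant. A map with a constant power has exactly one fixed point. Thus every term of the sum vanishes.
\end{proof}

\begin{theorem}
\label{theorem.rate}
For every finite Markov chain and every random letter representation,
\[
	\rho = \max(\lambda,\gamma).
\]
If $\gamma<\rho$, then $\rho$ is itself an eigenvalue of $\T$ on $V$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lemma.basic} and~\ref{lemma.classes} give $\rho \geqslant \max(\lambda,\gamma)$. For the remaining claims we may
assume that $\gamma<\rho$. Let $q_t$ be the probability that $F_t^\infty$ is nonconstant.

Choose an $\mathscr{R}$-class $R$ of nonconstant maps with $\rho(R) = \rho$. If $r\in R$ and $rF_t = r$, then $rF_t^\infty = r$,
so $F_t^\infty$ is nonconstant. Hence $\tr M_R^t \leqslant |R|\, q_t$. For any square matrix $M$, the spectral radius equals
$\limsup_t |\tr M^t|^{1/t}$, because $\sum_t z^t \tr M^t = \sum_\mu (1-\mu z)^{-1}$ with $\mu$ running over the eigenvalues.
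Therefore
\begin{equation}
\label{equation.q lower}
	\limsup_{t \to \infty} q_t^{1/t} \geqslant \rho.
\end{equation}

By Lemma~\ref{lemma.minimal},
\[
	q_t \leqslant \sum_{e \text{ minimal}} \; \sum_{u\in S} \Pr( eF_t ue \in G_e).
\]
Suppose that $\kappa_e = 1$, so that $G_e$ is transitive. If $eF_tue \in G_e$, then $eF_t \in R_e$. Hence the terms belonging
to $e$ are bounded by a row sum of $M_{R_e}^t$, and they have exponential rate at most $\gamma$. By Lemma~\ref{lemma.character},
the terms with $\kappa_e \geqslant 2$ add up to at most
\[
	c_t := \sum_{e \text{ minimal}} \; \sum_{u \in S} \E \chi_e(F_t u) \geqslant 0.
\]
Since $\gamma<\rho$, inequality~\eqref{equation.q lower} forces $\limsup_t c_t^{1/t} \geqslant \rho$.

Each $\chi_e(su)$ is a linear function of the matrix of $s$ on $V$, and $\E F_t = \T^t$. So $c_t = \tr_V(B\T^t)$ for an operator
$B$ on $V$ that does not depend on $t$. This gives $\limsup_t c_t^{1/t} \leqslant \lambda$, and hence $\rho=\lambda$.

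The series $\sum_{t \geqslant 1} c_t z^t$ has nonnegative coefficients and radius of convergence $1/\rho$. By Pringsheim's
theorem it is singular at $z=1/\rho$. Up to a constant it equals $\tr_V(B(1-z\T)^{-1})$, so $\rho$ is an eigenvalue of $\T$ on $V$.
\end{proof}

The operator $B$ in this proof can be enormous, so the argument gives no useful bound at any particular time. Only the rate will
be used from now on.

\subsection{A contracting metric and its scales}
\label{section.metric}

We first turn the rate into a metric. Metrics built from coupling times are familiar in path coupling, see for
example~\cite{BDK}.

\begin{lemma}
\label{lemma.metric}
Let $b \geqslant 1$ be an integer and let $\delta > \rho^b$. There is a metric $d$ on $\Omega$ such that
\[
	\E\, d(F_b\omega, F_b\omega') \leqslant \delta\, d(\omega,\omega') \qquad \text{for all } \omega,\omega' \in \Omega.
\]
\end{lemma}

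\begin{proof}
Put $d(\omega,\omega') = \sum_{j \geqslant 0} \delta^{-j} \Pr(F_{jb}\omega \neq F_{jb}\omega')$. The series converges
by~\eqref{equation.rho}. Each term satisfies the triangle inequality, and the term $j=0$ is the discrete metric. The product of
$F_{jb}$ with an independent copy of $F_b$ has the law of $F_{(j+1)b}$. So for $\omega\neq\omega'$ the expectation in the
statement equals $\delta(d(\omega,\omega')-1)$.
\end{proof}

The usual way to finish would be to pay the logarithm of the ratio between the largest and the smallest distance. We have no
suitable bound on this ratio. Instead we weigh each scale by the growth of the stationary mass of balls. Telescoping such growth
ratios is a device from the theory of metric embeddings~\cite{FRT,KLMN}.

\begin{definition}[Scales]
Let $d$ be a metric on $\Omega$. The \defn{scale} of two distinct states $\omega,\omega'$ is the integer $k$ with
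$2^{k-1} < d(\omega,\omega') \leqslant 2^k$. Let $m_k(\omega)$ be the $\Psi$-measure of the closed ball of radius $2^k$ around
$\omega$, and set
\[
	Z_k = \{ \omega \in \Omega \mid m_{k+1}(\omega) \geqslant 2\, m_{k-2}(\omega) \}, \qquad
	L(k) = \sum_{j<k} \Psi(Z_j) \qquad (k \in \mathbb{Z}).
\]
\end{definition}

\begin{lemma}
\label{lemma.scales}
If a pair of states has scale $k$, then at least one of the two lies in $Z_k$. Moreover, for all $k \in \mathbb{Z}$,
\[
	0 \leqslant L(k+1)-L(k) \leqslant 1 \qquad \text{and} \qquad 0 \leqslant L(k) \leqslant 3H.
\]
\end{lemma}

\begin{proof}
The balls of radius $2^{k-2}$ around the two states are disjoint. Both are contained in the ball of radius $2^{k+1}$ around
either state. So the state whose small ball has the smaller measure lies in $Z_k$.

Let $\Psi_\omega>0$. Then $m_k(\omega)$ increases from $\Psi_\omega$ to $1$ as $k$ runs through $\mathbb{Z}$, and
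\[
	\sum_{k \in \mathbb{Z}} \log \frac{m_{k+1}(\omega)}{m_{k-2}(\omega)} = 3 \log \frac{1}{\Psi_\omega}.
\]
All terms are nonnegative, and the $k$-th term is at least $1$ if $\omega \in Z_k$. Multiplying by $\Psi_\omega$ and summing over
$\omega$ gives $\sum_k \Psi(Z_k) \leqslant 3H$. Finally, $L(k+1)-L(k) = \Psi(Z_k)$.
\end{proof}

Now let $d$ be the metric of Lemma~\ref{lemma.metric}, and let $\omega,\omega'$ have scale $k$. By Markov's inequality,
\begin{equation}
\label{equation.up}
	\Pr( F_b\omega, F_b\omega' \text{ are distinct and have scale } k+i ) \leqslant \delta\, 2^{1-i}
	\qquad \text{for } i \geqslant 0.
\end{equation}

\subsection{Bounds on the coalescence time}
\label{section.bounds}

We come to the main estimate.

\begin{theorem}
\label{theorem.main}
Consider any finite Markov chain with any random letter representation, and let $t_\star = \max(\tmix,\tgrp)$. Then
\[
	\tfrac14\, t_\star \leqslant \E\tau \leqslant 1350\, t_\star \log n.
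\]
If $t_\star<\infty$, then for all $\omega,\omega' \in \Omega$ and $t \geqslant 0$
\begin{equation}
\label{equation.pair}
	\Pr(F_t\omega \neq F_t\omega') \leqslant 2^{3H/2 - \lfloor t/(300\, t_\star) \rfloor}.
\end{equation}
\end{theorem}

\begin{proof}
For the lower bound, suppose that $\E\tau<\infty$ and let $t = \lceil 4\,\E\tau \rceil -1$. Markov's inequality gives
$\Pr(\tau>t) \leqslant 1/4$. Both $D(t)$ and $\gamma^t \leqslant \rho^t$ are at most $\Pr(\tau>t)$, so $t_\star \leqslant t$.

For the upper bounds, let $t_\star<\infty$, and put $b = 10\, t_\star$ and $\delta = 2^{-9}$. Then $D(b) \leqslant 2^{-10}$.
Theorem~\ref{theorem.rate} and Lemma~\ref{lemma.basic} give $\rho^{t_\star} \leqslant 1/2$, so $\rho^b<\delta$. Take the metric of
Lemma~\ref{lemma.metric}. Define $\Phi(\omega,\omega)=0$, and $\Phi(\omega,\omega') = 2^{L(k)/2}$ for a pair of scale $k$. By
Lemma~\ref{lemma.scales}, we have $1 \leqslant \Phi \leqslant 2^{3H/2}$ on pairs of distinct states. We claim that
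\begin{equation}
\label{equation.drift}
	\E\, \Phi(F_b\omega,F_b\omega') \leqslant 0.975\; \Phi(\omega,\omega').
\end{equation}

Let $\omega,\omega'$ have scale $k$. Write $X = F_b\omega$ and $Y = F_b\omega'$, and let $k'$ be their scale if $X \neq Y$. Put
$Q = \Phi(X,Y)/\Phi(\omega,\omega')$ and
\[
	I = \{ j<k \mid L(k)-L(j) \leqslant 1/4 \}.
\]
There are three possibilities.
\begin{enumerate}
\item Suppose that $k' = k+i$ with $i \geqslant 0$. Then $Q \leqslant 2^{i/2}$. By~\eqref{equation.up}, these outcomes contribute
at most $\sum_{i \geqslant 0} \delta\, 2^{1-i/2} \leqslant 7\delta$ to $\E Q$.
\item Suppose that $k' \in I$. Then $Q \leqslant 1$, and $X$ or $Y$ lies in $Z = \bigcup_{j\in I} Z_j$. The set $I$ is empty or
an interval ending at $k-1$, so $\Psi(Z) \leqslant \sum_{j \in I} \Psi(Z_j) \leqslant 1/4$. The set $Z$ is not random, and the laws
of $X$ and $Y$ are within $\delta$ of $\Psi$ in total variation. Hence this case has probability at most $1/2+2\delta$.
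\item In all other cases $X=Y$ or $L(k') < L(k)-1/4$. Then $Q \leqslant 2^{-1/8} \leqslant 0.92$.
\end{enumerate}
Altogether $\E Q \leqslant 7\delta + 0.92 + 0.08\,(1/2+2\delta) < 0.975$, which proves~\eqref{equation.drift}.

The map $F_{jb}$ is a product of $j$ independent copies of $F_b$. Applying~\eqref{equation.drift} to each of them gives
$\Pr(F_{jb}\omega \neq F_{jb}\omega') \leqslant 2^{3H/2}\, 0.975^{j}$. The left side of~\eqref{equation.pair} is nonincreasing
in $t$, since $F_{t+1}$ has the law of $a_{t+1}F_t$. As $0.975^{30}<1/2$, we obtain~\eqref{equation.pair}.

A union bound over $\omega'$, with $\omega$ fixed, yields
$\Pr(\tau>t) \leqslant n^{5/2}\, 2^{-\lfloor t/(300\, t_\star) \rfloor}$. Therefore
\[
	\E\tau \leqslant 300\, t_\star \sum_{j \geqslant 0} \min(1, n^{5/2} 2^{-j})
	\leqslant 300\, t_\star \left( \tfrac52 \log n + 2 \right) \leqslant 1350\, t_\star \log n. \qedhere
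\]
\end{proof}

\begin{remark}
By~\eqref{equation.pair}, two trajectories driven by the same letters meet in expected time at most $600\, t_\star (H+1)$. This
bound does not involve the number of states.
\end{remark}

\begin{remark}
If $S$ contains no constant map, then $\tau=\infty$, and the natural quantity is the time at which $F_t$ enters $K(S)$. For an
irreducible chain this is again a coalescence time. Recall that $K(S)$ consists of the elements of minimal rank. The semigroup
$S$ acts on the set of their images, and these images cover $\Omega$ by irreducibility. Hence an element acts on this set as a
constant if and only if it lies in $K(S)$. Unless $S = K(S)$ is a permutation group, there are at least two images and
Theorem~\ref{theorem.main} applies to the chain on images.
\end{remark}

\subsection{The dichotomy}
\label{section.dichotomy}

We now let the probabilities vary. Any probability distribution on $S$ defines a chain on $\Omega$, to which the results above
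apply with $A$ the support of the distribution and $S$ replaced by the subsemigroup that $A$ generates.

\begin{theorem}
\label{theorem.dichotomy}
For a semigroup $S$ of maps of a set with $n \geqslant 2$ elements, the following are equivalent.
\begin{enumerate}
\item $S$ has no transitive subgroup.
\item $\E\tau \leqslant 1350\, \tmix \log n$ for every probability distribution on $S$.
\item $\rho = \lambda$ for every probability distribution on $S$.
\item $\tau<\infty$ almost surely for every probability distribution on $S$ with $\tmix<\infty$.
\end{enumerate}
If $S$ contains a constant map, these are also equivalent to:
\begin{enumerate}
\item[(5)] $\E\tau/\tmix$ is bounded over the strictly positive probability distributions on $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) passes to subsemigroups. So it implies (2) by Theorem~\ref{theorem.main} and (3) by Theorem~\ref{theorem.rate}.
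Clearly (2) implies (4) and (5). Also (3) implies (4), since $\tmix<\infty$ forces $\lambda<1$.

Suppose that $G$ is a transitive subgroup with identity $e$. If $g$ is uniform on $G$, then $g\omega = g(e\omega)$ is uniform on
$e\Omega$ for every $\omega \in \Omega$. So the uniform distribution on $G$ has $\tmix=1$. No element of $G$ is constant, so (4)
fails. Next, choose a uniform element of $G$ with probability $1-\varepsilon$ and a uniform element of $S$ with probability
$\varepsilon \leqslant 1/4$. Any two columns of $\T$ are then within $\varepsilon$ in total variation, so again $\tmix=1$.
But $\E\tau \geqslant 1/\varepsilon$, so (5) fails.
\end{proof}

Thus the purely qualitative property (4) already implies the bound (2), with a constant that does not depend on the semigroup.

\subsection{Bounds by the relaxation time}
\label{section.spectral}

A reversible chain satisfies $\tmix = O(\log(1/\Psi_{\min})/(1-\lambda))$, where $\Psi_{\min} = \min_\omega \Psi_\omega$,
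see~\cite[Section 12.2]{LP}. Inserting this into Theorem~\ref{theorem.main} would give two logarithms. We show that one is enough.

Assume that the chain is irreducible. Let $P$ be the transpose of $\T$, acting on $L^2(\Psi)$, and let $\Pi$ be the orthogonal
projection onto the constant functions. Put
\[
	t_2 = \min \{ t \geqslant 1 \mid \|P^t-\Pi\| \leqslant 1/2 \},
\]
where the norm is the operator norm.

\begin{theorem}
\label{theorem.spectral}
There is an absolute constant $C$ such that every irreducible chain satisfies
\[
	\E\tau \leqslant C \max(t_2,\tgrp) \log (1/\Psi_{\min}).
\]
In particular, if the chain is reversible and $S$ has no transitive subgroup, then
\[
	\frac{1}{1-\lambda} \leqslant \E\tau \leqslant \frac{2C}{1-\lambda} \log \frac{1}{\Psi_{\min}}.
\]
\end{theorem}

\begin{proof}
Put $\eta = 2^{-40}$, $\varepsilon = \eta/20$ and $\delta = \varepsilon/100$. Let $b = 60 \max(t_2,\tgrp)$, which we may assume
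to be finite. The spectral radius of $P-\Pi$ is $\lambda$, so $\lambda^{t_2} \leqslant 1/2$. Hence $\rho^b<\delta$ by
Theorem~\ref{theorem.rate}, and also $\|P^b-\Pi\| \leqslant \delta$. Take the metric of Lemma~\ref{lemma.metric}.

Start from two distinct states $X_0,Y_0$, and obtain $(X_j,Y_j)$ by applying an independent copy of $F_b$ to
$(X_{j-1},Y_{j-1})$. While $X_j \neq Y_j$, let $k_j$ be the scale of this pair, and put
\[
	h_j = \lfloor L(k_j)/\eta \rfloor, \qquad u_j = \max(0,\, k_j-k_{j-1}+1).
\]
Put $u_j=0$ once $X_j = Y_j$. Fix an integer $N \geqslant H/\varepsilon$ and let $U = u_1+\cdots+u_N$.

By~\eqref{equation.up}, the conditional expectation of $2^{u_j/2}$ given the past is at most
$1+ \sum_{i \geqslant 1} \delta\, 2^{2-i/2} \leqslant 1+10\delta \leqslant 2^{\varepsilon/4}$. Hence
\begin{equation}
\label{equation.U}
	\Pr(U>\varepsilon N) \leqslant 2^{-\varepsilon N/4}.
\end{equation}

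Let $\mathcal{E}$ be the event that $X_N \neq Y_N$ and $U \leqslant \varepsilon N$, and suppose that it occurs. By
Lemma~\ref{lemma.scales} we have $h_j - h_{j-1} \leqslant u_j/\eta$. So the increases of the sequence $h_0,\ldots,h_N$ add up to at
most $N/20$. The sequence is nonnegative and $h_0 \leqslant 3H/\eta \leqslant 3N/20$, so its decreases add up to at most $4N/20$.
Thus
\begin{equation}
\label{equation.variation}
	\sum_{j=1}^N |h_j-h_{j-1}| \leqslant N/4.
\end{equation}
At most $\varepsilon N$ indices have $u_j \geqslant 1$. So at least $N/2$ indices $j \in \{1,\ldots,N\}$ satisfy both
$k_j<k_{j-1}$ and $h_j = h_{j-1}$.

For $h \in \mathbb{Z}$, let $W_h$ be the union of those $Z_k$ for which $L(k)$ and $L(k+1)$ both lie in $[h\eta,(h+1)\eta)$.
Since $\Psi(Z_k) = L(k+1)-L(k)$, we have $\Psi(W_h) \leqslant \eta$. For each of the $N/2$ indices above,
$L(k_j) \leqslant L(k_j+1) \leqslant L(k_{j-1})$, and therefore $Z_{k_j} \subseteq W_{h_j}$. By Lemma~\ref{lemma.scales}, one of
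the two trajectories lies in $W_{h_j}$ at time $j$ for at least $N/4$ indices $j$.

Now fix a deterministic sequence $(h_j)$ and a set $J \subseteq \{1,\ldots,N\}$ with $|J| \geqslant N/4$. Let $D_j$ be
multiplication by the indicator function of $W_{h_j}$ if $j\in J$, and the identity otherwise. Then $\|P^bD_j\| \leqslant 1$ for
all $j$, and $\|P^b D_j\| \leqslant \|\Pi D_j\| + \delta \leqslant \sqrt{\eta}+\delta \leqslant 2^{-19}$ for $j \in J$.
Consequently
\[
	\Pr(X_j \in W_{h_j} \text{ for all } j \in J) = (P^bD_1 P^b D_2 \cdots P^bD_N \mathbf{1})(X_0)
	\leqslant \Psi_{\min}^{-1/2}\, 2^{-19N/4},
\]
and the same holds for $(Y_j)$. There are at most $2^N$ sets $J$. The number of integer sequences with the given $h_0$ that
satisfy~\eqref{equation.variation} is at most $2^N (\sum_{z \in \mathbb{Z}} 2^{-|z|})^N = 6^N$. Since
$12 \cdot 2^{-19/4}<1/2$, a union bound gives $\Pr(\mathcal{E}) \leqslant 2^{1-N} \Psi_{\min}^{-1/2}$.

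Combine this with~\eqref{equation.U}, and sum over the at most $1/\Psi_{\min}$ choices of $Y_0$. We obtain
\[
	\Pr(\tau>Nb) \leqslant 3\, \Psi_{\min}^{-3/2}\, 2^{-\varepsilon N/4} \qquad \text{for } N \geqslant H/\varepsilon.
\]
As $\log(1/\Psi_{\min}) \geqslant \max(H,1)$, the first claim follows by summing over $N$.

For a reversible chain $\|P^t-\Pi\| = \lambda^t$, so $t_2 \leqslant 2/(1-\lambda)$. The lower bound holds because
$\E\tau = \sum_{t \geqslant 0} \Pr(\tau>t) \geqslant \sum_{t \geqslant 0} \lambda^t$.
\end{proof}

\section{Examples}
\label{section.examples}

We now look for transitive subgroups in several families of semigroups. A convenient sufficient condition for their absence is
that every element of $S$ has a fixed point. Indeed, the elements of a transitive subgroup have one fixed point on average and its
identity has at least two, so some element has none.

\subsection{Aperiodic semigroups}
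\label{section.aperiodic}

A finite semigroup is \defn{aperiodic} if all its subgroups are trivial. This class is closed under quotients. It contains all
bands and all $\mathscr{R}$-trivial semigroups, and hence the semigroups of~\cite{BHR,BD,Brown,ASST}. It is also preserved by the
bar and flat operations used in~\cite{RS19}. Its members can have large $\mathscr{R}$-classes, and their walks can have complex
eigenvalues.

\begin{corollary}
\label{corollary.aperiodic}
For every random walk driven by an aperiodic semigroup of maps of $n$ states,
\[
	\frac{\E\tau}{1350 \log n} \leqslant \tmix \leqslant 4\, \E\tau.
\]
Furthermore, $\lambda$ is the largest rate of an $\mathscr{R}$-class of nonconstant maps, and $\lambda$ is an eigenvalue of $\T$.
\end{corollary}

\begin{proof}
A trivial group is not transitive, so $\gamma=0$. Apply Theorems~\ref{theorem.rate} and~\ref{theorem.main} and
Lemma~\ref{lemma.classes}. If $\lambda=0$, then it is an eigenvalue because $V \neq 0$.
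\end{proof}

In the language of~\cite{RS19}, the number $\E\tau$ is the expected length of a word in the semaphore code of $K(S)$. It is
obtained in~\cite{RS22} by differentiating the rational expressions for the stationary distribution. By
Corollary~\ref{corollary.aperiodic}, these expressions bound the mixing time from below as well as from above.

\begin{example}
The chain attached to the Rees matrix semigroup $B(2)$ in~\cite[Section 3.3]{RS19} has the four states $aa$, $baa$, $bb$, $abb$.
The letter $a$ sends $bb$ to $abb$ and all other states to $aa$. The letter $b$ sends $aa$ to $baa$ and all other states to $bb$.
The maps $a^2$ and $b^2$ are constant, while $aba=a$ and $bab=b$. So the semigroup is aperiodic, and the nonconstant elements form
the two $\mathscr{R}$-classes $\{a,ab\}$ and $\{b,ba\}$. Each is a cycle with labels $a$ and $b$. Hence
$\lambda = \rho = \sqrt{x_ax_b}$. Indeed, the eigenvalues of $\T$ are $1$, $0$ and $\pm\sqrt{x_ax_b}$.
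\end{example}

\subsection{Cascades of monotone systems}
\label{section.cascades}

Let $\Omega_1,\ldots,\Omega_m$ be finite posets with connected comparability graphs, and let
$\Omega = \Omega_1 \times \cdots \times \Omega_m$. Call a map $s \colon \Omega \to \Omega$ a \defn{monotone cascade} if, for each
$i$, the coordinate $(s\omega)_i$ depends only on $\omega_1,\ldots,\omega_i$ and is an order-preserving function of $\omega_i$.
Its dependence on $\omega_1,\ldots,\omega_{i-1}$ is arbitrary. The monotone cascades form a semigroup, namely an iterated wreath
product. For $m=1$ they are the order-preserving maps.

\begin{proposition}
\label{proposition.cascade}
A semigroup of monotone cascades has no transitive subgroup.
\end{proposition}

\begin{proof}
Suppose that $G$ is a transitive subgroup with identity $e$. Let $i$ be the first coordinate that is not constant on $e\Omega$,
and let $c$ be the common value of the first $i-1$ coordinates there. Every $g\in G$ preserves the set of states beginning
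with $c$, and acts on their $i$-th coordinate by an order-preserving map $g_i$ of $\Omega_i$. The projection $\Delta$ of $e\Omega$
to $\Omega_i$ equals $e_i\Omega_i$, so it is connected. It has at least two elements, and therefore contains a pair $p<q$. By
transitivity $g_ip=q$ for some $g \in G$. Since $g_i$ permutes $\Delta$, we get an infinite chain $p<g_ip<g_i^2p<\cdots$, which is
impossible.
\end{proof}

So~\eqref{equation.intro} holds for cascades of any depth, with no further dependence on $m$. Note that a later coordinate is in
general not a Markov chain by itself.

\begin{example}
In the East model, $\Omega = \{0,1\}^m$. A letter picks a site $i$ and a value $v$, and writes $v$ at site $i$ provided that $i=1$
or $\omega_{i-1}=0$. These maps do not preserve the product order, but they are monotone cascades. The same is true for any
kinetically constrained model in which the constraint at a site depends only on earlier sites.
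\end{example}

\subsection{The hard-core model}
\label{section.hardcore}

Let $\Omega$ be the set of independent sets of a finite nonempty graph. The usual coupling for Glauber dynamics has two letters
for each vertex $v$. The letter $r_v$ removes $v$, and the letter $o_v$ adds $v$ if no neighbor of $v$ is present.

\begin{proposition}
The semigroup generated by the $r_v$ and $o_v$ has no transitive subgroup if and only if the graph is bipartite.
\end{proposition}

\begin{proof}
For a bipartite graph, order $\Omega$ by inclusion on one side and reverse inclusion on the other. This order has a least element
and is preserved by the letters. So Proposition~\ref{proposition.cascade} applies with $m=1$.

Otherwise let $v_1,\ldots,v_k,v_{k+1}=v_1$ be an odd cycle. The map $f_i = r_{v_i} o_{v_{i+1}}$ sends $\emptyset$ to
$\{v_{i+1}\}$ and $\{v_i\}$ to $\emptyset$. Let $z$ be the product of all $r_v$ with $v \neq v_1$. Then $g = f_k \cdots f_1 z$ has
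image $\{\emptyset,\{v_1\}\}$ and, as $k$ is odd, interchanges these two states. So $\{g,g^2\}$ is a transitive subgroup.
\end{proof}

\subsection{Reset words}
\label{section.reset}

The action of $A$ on $\Omega$ is a deterministic automaton, and a word that acts as a constant map is a \defn{reset word}.
Trahtman~\cite{Trahtman} proved that an aperiodic automaton with a reset word has one of length at most $n(n-1)/2$. Rapid mixing
gives much shorter words.

\begin{corollary}
Suppose that $S$ has no transitive subgroup and that $\tmix<\infty$. Then there is a reset word of length at most
$1350\, \tmix \log n$. If $\T$ is doubly stochastic and its second singular value is at most $1-\beta$ with $\beta>0$, then there
is a reset word of length $O(\beta^{-1}\log n)$.
\end{corollary}

\begin{proof}
A shortest reset word has length at most $\E\tau$. Apply Theorem~\ref{theorem.main} for the first claim. For the second, apply
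Theorem~\ref{theorem.spectral} with $\Psi_{\min}=1/n$ and $t_2 \leqslant 2/\beta$.
\end{proof}

\subsection{A shift register}
\label{section.shift}

Our last example shows that the logarithms are necessary at every speed of mixing. Let $\Omega = (\mathbb{Z}/2)^m$ and $0<p<1$. Take
the identity map with probability $1-p$, and for each $v \in \Omega$ the map
\[
	f_v(\omega_1,\ldots,\omega_m) = (v_1,\; \omega_1+v_2,\; \ldots,\; \omega_{m-1}+v_m)
\]
with probability $p\,2^{-m}$. A product of $j \leqslant m$ maps $f_v$ has an image of size $2^{m-j}$. So the semigroup is aperiodic
and
\[
	\E\tau = m/p.
\]
Two states that differ in the first coordinate meet exactly at time $\tau$.

On the other hand, $f_v\omega$ is uniform when $v$ is. Hence $P = (1-p)\,\mathrm{id} + p\,\Pi$. The chain is reversible with
uniform stationary distribution, and
\[
	1-\lambda = p, \qquad \tmix \leqslant 3/p, \qquad H = \log n = \log (1/\Psi_{\min}) = m.
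\]
Thus $\E\tau \geqslant \frac13\, \tmix \log n$ and $\E\tau = \log(1/\Psi_{\min})/(1-\lambda)$. The upper bounds of
Theorems~\ref{theorem.main} and~\ref{theorem.spectral} are therefore optimal up to their constants, even for reversible walks on
aperiodic semigroups.

\end{document}
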